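\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\newcommand{\bv}{\mathbf v}
\newcommand{\eps}{\varepsilon}
\newcommand{\tv}[1]{\|#1\|_{\mathrm{TV}}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\title{Optimal Mixing of Exact Goodness-of-Fit Tests for the Ising Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

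\begin{document}

\begin{abstract}
An exact goodness-of-fit test for the Ising model compares the data with random configurations that have the same sufficient statistics. Since the work of Besag and Clifford these have been generated by swapping pairs of sites, with no guarantee on the number of swaps needed. We show that on a box with $N$ sites this number is of order $N\log N$ whenever the maximum likelihood estimate lies in the strong mixing region. This region contains all parameters above the critical temperature, in every dimension, and all planar ferromagnets off the phase transition line. The bound holds for the original, reducible chain from all but an exponentially small fraction of the starting points, and its order is optimal. It holds from every starting point if the statistics may deviate by a large enough constant between recorded steps. Both results follow from a logarithmic Sobolev inequality for the microcanonical ensemble, which we prove for all strongly mixing nearest-neighbor models with finitely many states and sufficient statistics.
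\end{abstract}

\maketitle

\section{Introduction}

The Ising model is the standard description of binary lattice data in which each site interacts with its neighbors. Usually only one configuration is observed and the two parameters are unknown. A classical way to test the fit is then to condition on the sufficient statistics, namely the number of ones and the number of disagreeing pairs of neighbors. Under the model, the data are uniformly distributed on the \emph{fiber}, the set of configurations with the observed values of these statistics. In statistical physics this distribution is known as the microcanonical ensemble. The resulting test is exact, but to carry it out one has to sample from the fiber.

Besag and Clifford~\cite{BC89} proposed to exchange the values at two random sites whenever this preserves both statistics. Their chain is reducible. This does not invalidate the Monte Carlo $p$-value~\cite{BB00}, but it leaves open whether that value is close to the conditional one. Mart\'in del Campo, Cepeda and Uhler~\cite{MCU} let the second statistic deviate by a bounded amount, which we call the \emph{slack}, and record the chain only when it is on the fiber. They establish connectivity for sparse configurations and assess convergence by simulation. Xi and Sullivant~\cite{XS} use sequential importance sampling instead. The theory of Markov bases~\cite{DS98} also addresses connectivity. It does not guarantee fast convergence~\cite{Win}, and it is ill suited to a nonlinear statistic such as the number of disagreeing edges~\cite{ADP}. We know of no earlier bound on the mixing time of a local chain on these fibers.

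In this paper we determine how long the swap chain has to run. Consider a box with $N$ sites and fixed boundary values, and a fiber whose maximum likelihood estimate satisfies strong spatial mixing. We prove that after $n$ steps the distance of the chain from the uniform distribution on the \emph{whole} fiber is at most
\[
\sqrt N\,e^{-cn/N}+e^{-cN},
\]
for all but a fraction $e^{-cN}$ of the starting points. This holds for every slack, so it covers both the chain of~\cite{BC89} and that of~\cite{MCU}. Thus $O(N\log N)$ steps suffice, and we show that the chain of~\cite{BC89} needs that many. For a sufficiently large constant slack there are no exceptional starting points and no term $e^{-cN}$. No sparsity is assumed. The hypothesis holds above the critical temperature in every dimension, for both signs of the interaction and any field. For attractive interactions in the plane it holds everywhere except on the half-line where the phase transition takes place. Behind these results is a theorem for general nearest-neighbor exponential families, such as Potts models: moves of bounded size connect the fiber and satisfy a logarithmic Sobolev inequality of the optimal order.

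We compare this with earlier work on constrained spin systems. When only the number of ones is fixed, one obtains the Kawasaki dynamics. Its relaxation is well understood on lattices under mixing assumptions~\cite{LY93,Yau,CMR}, and there are recent results on graphs of bounded degree~\cite{JMPV,KPPY} and for a conditioned random graph model~\cite{FLW}. Several conserved quantities have been treated for product measures~\cite{QY} and for binary tables with fixed margins~\cite{FQW}. In all these cases the conserved quantities are sums of single-site functions, whereas here the interaction energy itself is fixed. The usual inductive methods condition on more and more sites. On our fibers such conditioning can move the remaining system to any temperature, including those with a phase transition. A different approach is to sample the unconstrained model and reject until the statistics are right, as in~\cite{CDKP}. This takes polynomial time, but needs of order $N$ trials per sample and says nothing about the chains used in the test.

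Our proof conditions only on a sparse system of walls. The constraint hardly changes the distribution of the walls, so the entropy factorization of Caputo and Parisi~\cite{CP} passes to the fiber with a small additive error, and a small error can be removed. Given the walls, the problem reduces to permutations of blocks and a log-concave distribution of block counts. This is a two-scale decomposition in the spirit of~\cite{QY,GOVW}. Finally, we imitate every bounded move by swaps that never leave the fiber, using small patterns that occur many times in a typical configuration.

Section~\ref{s:back} introduces the chains and the results we quote. Section~\ref{s:main} contains the main theorems and the principal steps of their proofs. In Section~\ref{s:test} we apply them to goodness-of-fit testing. The more technical proofs are in the appendices.

\section{Background}\label{s:back}

\subsection{Ising model and swap chains}
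Let $d\ge2$, let $V=[N_1]\times\dots\times[N_d]\subset\Z^d$ and put $N=|V|$. We fix arbitrary values at the sites outside $V$. This covers conditioning on the observed border of an image, as well as the zero boundary of~\cite{MCU}. Let $E$ be the set of lattice edges with at least one endpoint in $V$. For $x\in\{0,1\}^V$ put
\[
T_1(x)=\sum_{v\in V}x_v,\qquad T_2(x)=\sum_{\{u,v\}\in E}|x_u-x_v|.
\]
The Ising model with parameter $\theta=(\alpha,\beta)$ is $\mu_\theta(x)\propto\exp(\alpha T_1(x)+\beta T_2(x))$. It is attractive for $\beta\le 0$. We write $\beta_c(d)$ for the critical value of $|\beta|$ at $\alpha=0$, so that $\beta_c(2)=\log(1+\sqrt2)$.

Fix a nonempty fiber $F=\{T_1=a,\ T_2=b\}$ and let $\nu$ be the uniform distribution on it.

\begin{defn}
For a slack $\kappa\ge0$ let $S_\kappa=\{T_1=a,\ |T_2-b|\le\kappa\}$. Consider the chain on $S_\kappa$ that picks $(u,v)\in V^2$ uniformly and swaps the values at $u$ and $v$ if the result lies in $S_\kappa$. The \emph{swap chain} $P_\kappa$ is this chain observed at its successive visits to $F$.
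\end{defn}

The chain of~\cite{BC89} is $P_0$, and that of~\cite{MCU} is $P_{2(d-1)}$. The kernel $P_\kappa$ is symmetric. It satisfies $P_\kappa(x,x)\ge1/2$, since the two chosen values agree with at least this probability.

\subsection{Lattice exponential families}
More generally, let $\mathcal A$ be a finite alphabet, and for $x\in\mathcal A^V$ let
\[
T(x)=\sum_{v\in V}\tau_1(x_v)+\sum_{\{u,v\}\in E}\tau_2(x_u,x_v),\qquad \mu_\theta(x)\propto e^{\theta\cdot T(x)},
\]
where $\tau_1,\tau_2$ take values in $\Z^k$ and $\tau_2$ is symmetric. An \emph{increment} is a change of $T$ caused by altering one site, for some values of its $2d$ neighbors. We assume that the increments span $\R^k$. After a linear change of coordinates they generate $\Z^k$, and $T$ takes values in a coset of $\Z^k$. For the Ising model this means halving $T_2$. Again $F=\{T=t\}$ is a nonempty fiber and $\nu=\mu_\theta(\,\cdot\mid F)$ is uniform on it. For a probability $\pi$ and a set $\Lambda$, we write $\pi^x_\Lambda$ for $\pi$ conditioned to agree with $x$ outside $\Lambda$.

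\begin{defn}\label{d:mix}
Partition $\Z^d$ into the \emph{cells} $wi+[w]^d$, $i\in\Z^d$. A compact set $\Theta\subset\R^k$ is \emph{mixing} if there are $w,A_0,a_0$ with the following property. For every $\theta\in\Theta$, every finite union of cells $\Lambda$, every $\Delta\subset\Lambda$, and all boundary conditions $x,x'$ that differ at a single site $z\notin\Lambda$, the marginals on $\Delta$ of the corresponding Gibbs distributions in $\Lambda$ satisfy
\begin{equation}\label{e:SM}
\max_{\sigma\in\mathcal A^\Delta}\Bigl|\frac{\mu^{x'}_{\theta,\Lambda}(\sigma)}{\mu^{x}_{\theta,\Lambda}(\sigma)}-1\Bigr|\le A_0e^{-a_0\dist(z,\Delta)}.
\end{equation}
The fiber $\{T=t\}$ is \emph{regular} if $t=\mu_\theta(T)$ for some $\theta\in\Theta$, that is, if its maximum likelihood estimate lies in $\Theta$.
\end{defn}

This is the usual strong mixing condition~\cite{MO,CP}. It can be verified on finitely many sets and therefore persists, with common constants, under small changes of $\theta$ \cite{DS87,MO}. An Ising parameter $(\alpha,\beta)$ has a mixing neighborhood in each of the following cases:
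\begin{enumerate}
\item[(i)] $|\beta|<\beta_c(d)$ and $\alpha$ is arbitrary. Here $w=1$.
\item[(ii)] $d=2$, $\beta\le0$ and $\alpha\neq0$.
\end{enumerate}
Case (i) is due to Ding, Song and Sun~\cite{DSS}. They allow site-dependent fields, so flipping one sublattice covers $\beta>0$. They use total variation in place of~\eqref{e:SM}, which is equivalent when $w=1$ \cite{DS87}. Case (ii) is proved in~\cite{MOS,SS}.

From now on $\Theta$ is a fixed mixing set. The sides $N_j$ are multiples of $w$ and are all sufficiently large. The fiber $F$ is regular, and $\mu=\mu_\theta$ for the $\theta\in\Theta$ with $\mu(T)=t$. The positive constants $c,C$ may change from line to line. They never depend on $V$, the boundary values, $\theta$ or $F$.

\subsection{Entropy}
For a finite measure $\pi$ and $h\ge0$ let
\begin{equation}\label{e:inf}
\Ent_\pi(h)=\inf_{s>0}\int\bigl(h\log(h/s)-h+s\bigr)\,d\pi .
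\end{equation}
The integrand is nonnegative, and the infimum is attained at the average of $h$. For a finite set $Y$ we write $\Ent_Y$ when $\pi$ is counting measure on $Y$. For probabilities $\rho,\pi$ on $\mathcal A^V$, let $H(\rho|\pi)=\Ent_\pi(d\rho/d\pi)$, let $H_\Lambda(\rho|\pi)$ be the same quantity for the marginals on $\Lambda$, and put
\[
\bar H_\Lambda(\rho|\pi)=H(\rho|\pi)-H_{V\setminus\Lambda}(\rho|\pi)=\sum_x\rho(x)\,H(\rho^x_\Lambda|\pi^x_\Lambda).
\]
We use the following standard inequalities for probabilities; the last is Rothaus' lemma~\cite[Lemma 5.1.4]{BGL}:
\begin{gather}
\rho(h)\le H(\rho|\pi)+\log\pi(e^h),\label{e:var}\\
\Ent_\pi(f^2)\ge\Var_\pi|f|,\qquad \Ent_\pi(f^2)\ge\pi(f^2)\log\frac1{\pi(f\ne0)},\label{e:supp}\\
\Ent_\pi(f^2)\le\Ent_\pi\bigl((f-\pi(f))^2\bigr)+2\Var_\pi f.\label{e:roth}
\end{gather}
We also rely on three published results.

\begin{thm}[Caputo and Parisi {\cite[Theorem 2.3]{CP}}]\label{t:CP}
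There is $C_0\ge1$ such that, for every probability $\rho$ on $\mathcal A^V$ and all weights $p_\Lambda\ge0$, $\Lambda\subset V$,
\[
\Bigl(\min_{v\in V}\sum_{\Lambda\ni v}p_\Lambda\Bigr)H(\rho|\mu)\le C_0\sum_\Lambda p_\Lambda\bar H_\Lambda(\rho|\mu).
\]
\end{thm}

The constant given by their proof depends on $\theta$ only through the constants in~\eqref{e:SM} and a bound on the interaction, so it is uniform on $\Theta$.

\begin{thm}[Salez \cite{Sal}, extending \cite{LY98}]\label{t:Sal}
Let $Y$ be the set of rearrangements of a word of length $n$ in which each letter that occurs does so at least $\eps n$ times. If $x^{ij}$ denotes $x$ with positions $i,j$ exchanged, then
\[
\Ent_Y(f^2)\le\frac{2\log(1/\eps)}{n\log2}\sum_{x\in Y}\sum_{i<j}\bigl(f(x)-f(x^{ij})\bigr)^2 .
\]
\end{thm}

\begin{thm}[Bakry--\'Emery criterion; see \cite{BL}]\label{t:BE}
If $\pi$ has density $e^{-U}$ on a bounded open convex subset of $\R^r$ and $\nabla^2U\succeq\lambda I$ there, with $\lambda>0$, then $\Ent_\pi(f^2)\le\frac2\lambda\int|\nabla f|^2d\pi$ for all Lipschitz $f$.
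\end{thm}

\section{Constructing a rapidly mixing Markov chain}\label{s:main}

Our main result for the Ising model is the following.

\begin{thm}\label{t:ising}
Let $\Theta$ be a mixing set for the Ising model. There are $c,\kappa_0>0$ such that the following holds on every regular fiber $F$.
\begin{enumerate}
\item[(a)] For each $\kappa\ge0$, all but a fraction $e^{-cN}$ of the points $x\in F$ satisfy
\[
\tv{P_\kappa^n(x,\cdot)-\nu}\le\sqrt N e^{-cn/N}+e^{-cN}\qquad\text{for all }n\ge0 .
\]
\item[(b)] If $\kappa\ge\kappa_0$, then $\tv{P_\kappa^n(x,\cdot)-\nu}\le\sqrt N e^{-cn/N}$ for all $x\in F$ and $n\ge0$. In particular $P_\kappa$ is irreducible.
\item[(c)] If $n\le cN\log N$, then $\tv{P_0^n(x,\cdot)-\nu}=1-o(1)$ for all but a fraction $o(1)$ of the points $x\in F$.
\end{enumerate}
\end{thm}

The exceptional points in (a) cannot be avoided when the slack is small.

\begin{ex}
Let $d=2$ and let $x$, boundary included, consist of alternating stripes of ones and zeros of width two. Every site agrees with three of its neighbors, so each swap of a one with a zero raises $T_2$ by at least $4$. Hence neither $P_0$ nor $P_2$ can leave $x$. Asymptotically, half of the sites of $x$ are ones and a quarter of the edges disagree. At $\alpha=0$, the limiting fraction of disagreeing edges rises continuously from $(2-\sqrt2)/4$ to $1/2$ as $\beta$ goes from $-\beta_c(2)$ to $0$. So these are the densities of a parameter in case (i), and the fiber of $x$ is regular for a neighborhood of that parameter. \qed
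\end{ex}

We deduce Theorem~\ref{t:ising} from a result for general families. For $\bv=(v_1,\dots,v_K)\in V^K$, let $B(\bv)$ be the set of sites of $V$ within $\ell^\infty$-distance $K$ of some $v_i$. The \emph{block chain} $Q_K$ picks $\bv$ uniformly, and moves to a uniform element of $F$ that agrees with the current state outside $B(\bv)$. One step takes bounded time. Put
\begin{gather*}
\omega_K(x,y)=N^{1-K}\,\#\{\bv\in V^K: x=y\text{ outside }B(\bv)\},\\
\D_K(f)=\frac1{|F|}\sum_{x,y\in F}\omega_K(x,y)\bigl(f(x)-f(y)\bigr)^2 .
\end{gather*}
Then $\omega_K$ increases with $K$, and $\sum_y\omega_K(x,y)\le C_KN$. Moreover,
\begin{equation}\label{e:omega}
\omega_K(x,y)\ge N^{1-j}\quad\text{if $x=y$ outside $j\le K$ sets of $\ell^\infty$-diameter at most $K$.}
\end{equation}

\begin{thm}\label{t:main}
For every lattice exponential family and every mixing set there are $K,C,c$ such that, on every regular fiber,
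\[
\Ent_\nu(f^2)\le C\,\D_K(f)\qquad\text{for all }f:F\to\R .
\]
Consequently, moves that alter at most $K(2K+1)^d$ sites connect $F$, and
$\tv{Q_K^n(x,\cdot)-\nu}\le C\sqrt N e^{-cn/N}$ for all $x\in F$ and $n\ge0$.
\end{thm}

\subsection{Local estimates}
For $\Lambda\subset V$ let $u_\Lambda(x)=\mu^x_\Lambda(T)-t$, and let $\Sigma_\Lambda(x)$ be the covariance matrix of $T$ under $\mu^x_\Lambda$. Note that $\mu(u_\Lambda)=0$. The next two lemmas are of a standard kind. They are proved in Appendix~\ref{a:gen}, and their proofs apply to every $\theta\in\Theta$.

\begin{lem}\label{l:inf}
\textup{(a)} If $\Lambda$ is a union of cells, then altering $x$ at one site changes $u_\Lambda(x)$ and $\Sigma_\Lambda(x)$ by at most $C$.

\textup{(b)} If altering $x_v$ changes $h(x)$ by at most $c_v$, then $\mu\bigl(\exp\{c\,(h-\mu(h))^2/\sum_vc_v^2\}\bigr)\le2$.
\end{lem}

Call $\Lambda\subset V$ \emph{fat} if it contains at least $5^{-d}|\Lambda|$ disjoint, pairwise nonadjacent cubes of side $3$. Boxes with all sides at least $10$ are fat.

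\begin{lem}\label{l:llt}
Let $\Lambda$ be fat and $x\in\mathcal A^V$. Write $u=u_\Lambda(x)$ and $\Sigma=\Sigma_\Lambda(x)$.
\begin{enumerate}
\item[(a)] We have $\Sigma\succeq c|\Lambda|I$, and $\mu^x_\Lambda(T=t')\le C|\Lambda|^{-k/2}$ for all $t'$.
\item[(b)] If all connected components of $\Lambda$ have at most $q$ sites, then uniformly as $|\Lambda|\to\infty$ with $q$ fixed,
\[
\mu^x_\Lambda(T=t)=(2\pi)^{-k/2}(\det\Sigma)^{-1/2}e^{-u\cdot\Sigma^{-1}u/2}+o(|\Lambda|^{-k/2}).
\]
\item[(c)] If in addition $|u|\le c|\Lambda|$ and $|\Lambda|$ is large in terms of $q$, then
\[
\mu^x_\Lambda(T=t)\ge c\,(q|\Lambda|)^{-k/2}e^{-C|u|^2/|\Lambda|}.
\]
\end{enumerate}
The constants $c,C$ do not depend on $q$.
\end{lem}

\subsection{Cutting the lattice into blocks}
Put $M=2d+1$ and let $g>M$ be a large integer. In direction $j$, number the cells of $V$ by $[L_j]$, where $L_j=N_j/w$. Divide $[L_j]$ into $4M+1$ consecutive intervals of nearly equal length, and call the even-numbered ones $I_1,I_1',\dots,I_M,I_M'$. For $s\in[M]$ let
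\[
J_{j,s}=\{i\in[L_j]:i\equiv s\}\cup\{i\in I_s:i\equiv0\}\cup\{i\in I'_s:i\equiv L_j+1\},
\]
with congruences modulo $g$. The \emph{wall system} $W_s$ is the union of the cells whose $j$th index lies in $J_{j,s}$ for some $j$. Put $W=\bigcup_sW_s$ and $\Lambda_s=V\setminus W_s$. The components of $\Lambda_s$ are boxes, which we call \emph{blocks}. The construction has three properties.
\begin{enumerate}
\item[(W1)] Every site lies in some $\Lambda_s$. Indeed, an index belongs to $J_{j,s}$ for at most two values of $s$, so a site lies in at most $2d$ wall systems.
\item[(W2)] We have $|W|\le CN/g$. Hence $V\setminus W$ and the $\Lambda_s$ are fat. Their components have at most $(gw)^d$ sites.
\item[(W3)] Every block shape that occurs in $\Lambda_s$ occurs at least $c_gN$ times away from the boundary of $V$. Indeed, the extra indices in $I_s$ and $I_s'$ reproduce the two end pieces of $[L_j]\setminus J_{j,s}$, so every piece length occurs at least $cL_j/g$ times.
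\end{enumerate}

For $A\subset V$, the density of the marginal of $\nu$ on $A$ with respect to that of $\mu$ is
\[
\phi_A(x)=\mu^x_{V\setminus A}(T=t)/\mu(T=t).
\]
On the walls this density is close to one, in the following sense.

\begin{lem}\label{l:dens}
Let $g$ be large and $\eps_g=C(\log g)/g$, with $C$ independent of $g$. If $V$ is large in terms of $g$, then $\log\phi_W\le\eps_g$, and for every probability $\rho$ on $F$ and every $s$,
\[
-\rho(\log\phi_{W_s})\le\eps_g\bigl(1+H_{W_s}(\rho|\mu)\bigr).
\]
Moreover,
\begin{equation}\label{e:muF}
\mu(F)\ge cN^{-k/2}.
\end{equation}
\end{lem}

\begin{proof}
In this proof the constants do not depend on $g$. Let $\Lambda$ be $V\setminus W$ or one of the $\Lambda_s$. The functions $u=u_\Lambda$ and $\Sigma_\Lambda$ depend on at most $CN/g$ sites. By Lemma~\ref{l:inf},
\begin{equation}\label{e:u}
|u|\le CN/g,\qquad \mu\bigl(e^{cg|u|^2/N}\bigr)\le2 .
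\end{equation}
Since $\Sigma_V=\mu(\Sigma_\Lambda)+\Cov_\mu(u)$, the same lemma gives $\|\Sigma_\Lambda(x)-\Sigma_V\|\le CN/g$ for all $x$. Also $cNI\preceq\Sigma_V\preceq CNI$, by Lemmas~\ref{l:llt}(a) and~\ref{l:inf}(b). Put $p_0=(2\pi)^{-k/2}(\det\Sigma_V)^{-1/2}$, which is of order $N^{-k/2}$. For large $V$, Lemma~\ref{l:llt}(b) yields
\begin{equation}\label{e:two}
1-C/g-C|u|^2/N\le\mu^x_\Lambda(T=t)/p_0\le1+C/g .
\end{equation}
Averaging over $x\sim\mu$ and using~\eqref{e:u}, we get $|\mu(F)/p_0-1|\le C/g$. This proves~\eqref{e:muF} and the bound on $\phi_W$.

Now take $\Lambda=\Lambda_s$. If $|u|^2/N$ is below a small constant, then~\eqref{e:two} gives $-\log\phi_{W_s}\le C/g+C|u|^2/N$. Otherwise Lemma~\ref{l:llt}(c) gives $-\log\phi_{W_s}\le C\log g+C|u|^2/N$. In both cases
\[
-\log\phi_{W_s}\le C/g+C(\log g)|u|^2/N .
\]
Finally, \eqref{e:var} for the marginals on $W_s$, together with~\eqref{e:u}, gives $\rho(|u|^2/N)\le(C/g)(1+H_{W_s}(\rho|\mu))$.
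\end{proof}

The next step is the key one. Applying Theorem~\ref{t:CP} directly to a measure on the fiber would lose $\log(1/\mu(F))$, which is of order $\log N$. We avoid this loss by first forgetting everything off the walls.

\begin{prop}\label{p:fact}
If $g$ is large enough, then every probability $\rho$ on $F$ satisfies
\[
H(\rho|\nu)\le2C_0\sum_{s=1}^M\bar H_{\Lambda_s}(\rho|\nu)+\tfrac14 .
\]
\end{prop}

\begin{proof}
Let $\tilde\rho$ have the same marginal on $W$ as $\rho$, and the same conditional law given $W$ as $\mu$. Then $H(\tilde\rho|\mu)=H_W(\rho|\mu)$ and $H_{W_s}(\tilde\rho|\mu)=H_{W_s}(\rho|\mu)$. Apply Theorem~\ref{t:CP} to $\tilde\rho$ with weight one on each $\Lambda_s$. By (W1),
\[
\sum_sH_{W_s}(\rho|\mu)\le(M-1/C_0)\,H_W(\rho|\mu).
\]
For every $A$ we have $H_A(\rho|\mu)=H_A(\rho|\nu)+\rho(\log\phi_A)$. So Lemma~\ref{l:dens} gives
\[
H_W(\rho|\mu)\le H(\rho|\nu)+\eps_g,\qquad H_{W_s}(\rho|\nu)\le(1+\eps_g)H_{W_s}(\rho|\mu)+\eps_g .
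\]
If $4C_0M\eps_g\le1/4$, the three inequalities combine to
\[
\sum_sH_{W_s}(\rho|\nu)\le\Bigl(M-\frac1{2C_0}\Bigr)H(\rho|\nu)+2M\eps_g .
\]
Since $H_{W_s}=H-\bar H_{\Lambda_s}$, the claim follows.
\end{proof}

We fix such a $g$ from now on, and allow constants to depend on it. We also record a consequence of~\eqref{e:muF}.

\begin{lem}\label{l:pat}
Suppose that patterns are prescribed on at least $\delta N$ disjoint subsets of $V$, each with at most $q$ sites. With $\nu$-probability at least $1-e^{-cN}$, at least $cN$ of the sets show their pattern, where $c=c(q,\delta)>0$.
\end{lem}

\begin{proof}
Under $\mu$, each set shows its pattern with probability bounded below, whatever the other values are. So the number of such sets dominates a binomial variable with mean of order $N$. Now use $\nu\le CN^{k/2}\mu$.
\end{proof}

\subsection{Rapid mixing for lattice exponential families}
Two further propositions are proved in Appendix~\ref{a:gen}. The first bounds the entropy given the walls, apart from a contribution from configurations in which some kind of block is scarce.

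\begin{prop}\label{p:count}
There are $K,C,c$ and, for each $s$, a set $\B_s\subset F$ with $\nu(\B_s)\le e^{-cN}$, such that whenever $\nu(f^2)=1$,
\[
\bar H_{\Lambda_s}(f^2\nu|\nu)\le C\D_K(f)+CN\nu(f^2\one_{\B_s})+Ce^{-cN}.
\]
\end{prop}

The second says that no exponentially rare set can trap the block chain.

\begin{prop}\label{p:rare}
For every $c_*>0$ there are $K,C$ such that, for large $V$, every $\B\subset F$ with $\nu(\B)\le e^{-c_*N}$ satisfies
\[
N\nu(f^2\one_\B)\le C\D_K(f)+CN^{-1}\nu(f^2)\qquad\text{for all }f.
\]
\end{prop}

To pass from entropy inequalities to mixing we use a variant of an argument of Miclo~\cite{Mic}. For a symmetric kernel $P$ on $F$, put $\E_P(f)=\frac12\sum_{x,y}\nu(x)P(x,y)(f(x)-f(y))^2$.

\begin{lem}\label{l:decay}
Suppose that $P(x,x)\ge p$ for all $x$, with $0<p\le1/2$. Suppose also that for some $\B\subset F$ and $C_1\ge1$,
$\Ent_\nu(f^2)\le C_1N\bigl(\E_P(f)+\nu(f^2\one_\B)\bigr)$ for all $f$. Then $H(P^n(x,\cdot)|\nu)$ is nonincreasing in $n$, and it is at most
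\[
e^{-2pn/(C_1N)}\log|F|+\sum_{i<n}P^i(x,\B).
\]
\end{lem}

\begin{proof}
Let $h_n=P^n(x,\cdot)/\nu$ and $e_n=\Ent_\nu(h_n)$. Then $h_{n+1}=Ph_n$, and by~\eqref{e:supp},
\[
e_n-e_{n+1}=\sum_y\nu(y)\Ent_{P(y,\cdot)}(h_n)\ge\sum_y\nu(y)\Var_{P(y,\cdot)}\sqrt{h_n}\ge2p\,\E_P(\sqrt{h_n}).
\]
The last step uses $\Var_\pi f\ge\pi(y)\sum_{y'}\pi(y')(f(y)-f(y'))^2$. Hence $e_{n+1}\le(1-2p/(C_1N))e_n+P^n(x,\B)$, and $e_0=\log|F|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Combine Propositions~\ref{p:fact}, \ref{p:count} and~\ref{p:rare}, taking the larger of the two values of $K$. For large $V$ we obtain
\begin{equation}\label{e:def}
\Ent_\nu(f^2)\le C\D_K(f)+\tfrac12\nu(f^2)\qquad\text{for all }f .
\end{equation}
Let $m$ be a median of $f$, and let $f_\pm$ be the positive and negative parts of $f-m$. Each is supported on a set of measure at most $1/2$. By~\eqref{e:supp} and~\eqref{e:def}, $(\log2-\frac12)\nu(f_\pm^2)\le C\D_K(f_\pm)\le C\D_K(f)$. Since $\log2>\frac12$, this gives $\Var_\nu f\le C\D_K(f)$. Now apply~\eqref{e:roth}, and then~\eqref{e:def} to $f-\nu(f)$, to get $\Ent_\nu(f^2)\le C\D_K(f)$.

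Since $Q_K(x,y)\ge c\,\omega_K(x,y)/N$, we have $\D_K\le CN\E_{Q_K}$ and $Q_K(x,x)\ge c$. The mixing bound follows from Lemma~\ref{l:decay} with $\B=\emptyset$ and Pinsker's inequality.
\end{proof}

\subsection{Rapid mixing of the swap chains}
We return to the Ising model and fix $K$ as in Theorem~\ref{t:main}. We compare the block chain with the swap chains by the path method of~\cite{DSC}.

\begin{lem}\label{l:comp}
\textup{(a)} There is $\B\subset F$ with $\nu(\B)\le e^{-cN}$ such that
$\D_K(f)\le CN\bigl(\E_{P_0}(f)+\nu(f^2\one_\B)\bigr)$ for all $f$.

\textup{(b)} If $\kappa\ge\kappa_0:=2d\bigl(K(2K+1)^d+1\bigr)$, then $\D_K(f)\le CN\E_{P_\kappa}(f)$ for all $f$.
\end{lem}

\begin{proof}
(a) Say that a site has \emph{type} $j\in\{0,\dots,2d\}$ if $j$ of its neighbors are ones. Filling such a site, that is, changing it from $0$ to $1$, adds $(1,2d-2j)$ to $(T_1,T_2)$. Emptying it subtracts this vector. So filling one site and emptying a nonadjacent site of the same type is a move of $P_0$. To a sequence of flips we attach a polynomial, to which each filling of type $j$ contributes $X^j$ and each emptying of type $j$ contributes $-X^j$.

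Let $x,y\in F$ agree outside $B(\bv)$. Flip the sites where they differ, one at a time. Since $T(x)=T(y)$, the polynomial of this sequence has a double root at $X=1$. It is therefore an integer combination, with bounded coefficients, of the polynomials $X^j(1-X)^2$, $0\le j\le2d-2$.

A \emph{catalyst} of type $j$ is a pair of adjacent empty sites $u,v$ of types $j$ and $j+1$. Fill $u$, fill $v$, empty $u$, and empty $v$. This cycle restores the catalyst, and its polynomial is $X^j+X^{j+2}-2X^{j+1}$. The reversed cycle has the opposite polynomial. By appending boundedly many cycles we obtain a sequence of flips from $x$ to $y$ whose polynomial is zero. Let $h$ be a bound on its length, depending only on $K$ and $d$.

A \emph{stack} of type $j$ is a list of $2h$ nonadjacent sites of type $j$, of which the first $h$ are filled. Pair each filling of type $j$ in our sequence with emptying the last filled site of this stack. Pair each emptying of type $j$ with filling its first empty site. Every pair is a move of $P_0$. As the polynomial is zero, all stacks are restored at the end.

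Fix a pattern on a cube, called a \emph{kit}, that contains a catalyst and a stack of every type, well separated and together with all their neighbors. Place of order $N$ disjoint cubes of this size in $V$. By Lemma~\ref{l:pat}, outside a set $\B$ with $\nu(\B)\le e^{-cN}$, at least $cN$ of them show the kit. If $x\notin\B$, there are at least $cN^2$ ordered pairs of distinct kits disjoint from $B(\bv)$. Using the catalysts of the first kit and the stacks of the second, each pair gives a path of at most $h$ moves of $P_0$ from $x$ to $y$.

We average over these paths and apply the Cauchy--Schwarz inequality along each. A path is specified by $x$, $y$ and a list of $K+2$ locations, namely $\bv$ and the two kits. It carries weight at most $CN^{1-K}N^{-2}$. Each of its swaps involves sites near two \emph{different} entries of the list. So a given transition $(z,z')$ of $P_0$ fixes two entries up to boundedly many choices, and leaves $K$ entries free. Given $z$ and the list, there are boundedly many choices of $x$ and $y$. The transition thus carries total weight at most $CN^{-1-K}N^K=C/N$, while $P_0(z,z')=2/N^2$.

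Hence the terms of $\D_K(f)$ with $x\notin\B$ sum to at most $CN\E_{P_0}(f)$, and by symmetry so do those with $y\notin\B$. For the remaining terms use $(f(x)-f(y))^2\le2f(x)^2+2f(y)^2$ and $\sum_y\omega_K(x,y)\le CN$.

(b) For $z\in S_\kappa$, let $\tilde f(z)$ be the expected value of $f$ at the first visit to $F$ of the chain on $S_\kappa$ started at $z$, and zero if $F$ cannot be reached. This function is harmonic off $F$, so summation by parts gives
\[
\E_{P_\kappa}(f)=\frac1{N^2|F|}\sum_{(z,z')}\bigl(\tilde f(z)-\tilde f(z')\bigr)^2,
\]
where $(z,z')$ runs over the pairs in $S_\kappa$ that differ by a swap. If $x,y\in F$ agree outside $B(\bv)$, then $y$ arises from $x$ by boundedly many transpositions $(u\,u')$ within $B(\bv)$. Choose one of the at least $N/2$ sites $v\notin B(\bv)$ and write $(u\,u')=(u\,v)(u'\,v)(u\,v)$. The resulting path only alters $B(\bv)\cup\{v\}$, so it stays in $S_\kappa$. It is specified by $K+1$ locations, and each swap again involves two different ones. The count in (a) now gives weight at most $CN^{-K}N^{K-1}=C/N$ per transition.
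\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ising}]
Part (b) follows from Theorem~\ref{t:main}, Lemma~\ref{l:comp}(b), Lemma~\ref{l:decay} with $\B=\emptyset$, and Pinsker's inequality.

For (a), note that $\E_{P_\kappa}\ge\E_{P_0}$. So Lemma~\ref{l:decay} applies to $P_\kappa$ with the set $\B$ of Lemma~\ref{l:comp}(a). By stationarity, $\sum_{i<N^2}P_\kappa^i(x,\B)$ has $\nu$-mean $N^2\nu(\B)$. By Markov's inequality it is at most $e^{-cN}$ for all but a fraction $e^{-cN}$ of the points $x$. For these points,
\[
H(P^n_\kappa(x,\cdot)|\nu)\le Ne^{-cn/N}+e^{-cN}\qquad\text{for }n\le N^2 .
\]
By monotonicity the same bound, with a smaller $c$, holds for all $n$. Pinsker's inequality gives (a). Part (c) is proved in Appendix~\ref{a:low}.
\end{proof}

\section{Application to goodness-of-fit testing}\label{s:test}

Let $Y$ be the observed configuration and $U$ any test statistic. The parallel test of Besag and Clifford~\cite{BC89} runs $P_\kappa$ for $n$ steps from $Y$ to a point $Z$. It then makes $R$ independent runs of $n$ steps from $Z$, ending at $Y_1,\dots,Y_R$, and reports
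\[
\hat p=\frac{1+\#\{i:U(Y_i)\ge U(Y)\}}{R+1}.
\]
Under any Ising model, $Y,Y_1,\dots,Y_R$ are exchangeable, so $\hat p$ is a valid $p$-value for every $n$. In the \emph{ideal test}, the $Y_i$ are independent and uniform on the fiber of $Y$. Its $p$-value converges to the exact conditional $p$-value as $R\to\infty$. Our results show that the two tests agree.

\begin{cor}\label{c:test}
Let $\theta_0$ be an interior point of a mixing set $\Theta$ for the Ising model. There is $c>0$, and for each $A>0$ there is $C$, such that the following holds for large $V$, all $\kappa\ge0$ and all $n\ge CN\log N$. If the law of $Y$ is at most $e^{cN}\mu_{\theta_0}$, then the laws of $(Y,Y_1,\dots,Y_R)$ in the two tests differ by at most $(R+1)N^{-A}$ in total variation. If $\kappa\ge\kappa_0$, the same bound holds conditionally on any observation whose fiber is regular.
\end{cor}

\begin{proof}
By Lemma~\ref{l:llt}(a), the logarithm of the normalizing constant of $\mu_\theta$ has Hessian at least $cNI$ on $\Theta$. So a fiber $\{T=t\}$ is regular if $|t-\mu_{\theta_0}(T)|\le c'N$ for a small $c'>0$. By Lemma~\ref{l:inf}(b) and Theorem~\ref{t:ising}(a), the event that the fiber of $Y$ is not regular, or that $Y$ is exceptional in it, has exponentially small $\mu_{\theta_0}$-probability. For small $c$ this remains true under the law of $Y$. Off this event, the law of $Z$ is within $N^{-A}/2$ of uniform. So $Z$ is exceptional with probability at most $N^{-A}/2$ plus an exponentially small term. Given a nonexceptional $Z$, the $Y_i$ are independent and each is within $N^{-A}/2$ of uniform. The last claim follows from Theorem~\ref{t:ising}(b).
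\end{proof}

The condition on the law of $Y$ allows any perturbation of the log-likelihood of size at most $cN/2$. It includes the alternatives of~\cite{MCU}, with longer-range interactions or inhomogeneous parameters, whenever their strength is below a constant independent of $N$. Against all of these the swap test has asymptotically the same power as the ideal test.

For $\kappa=0$ a step is a single proposed swap. For $\kappa>0$ it consists of a random number of proposals. By Kac's formula, their mean under $\nu$ is at most $|S_\kappa|/|F|$. This ratio is bounded in terms of $\kappa$, because
\[
\frac{|\{T=(a,b')\}|}{|F|}=e^{\beta(b-b')}\,\frac{\mu(T=(a,b'))}{\mu(F)}\le Ce^{|\beta|\kappa}\qquad\text{for }|b'-b|\le\kappa,
\]
by Lemma~\ref{l:llt}(a) and~\eqref{e:muF}. We do not bound the number of proposals from a worst-case start. The block chain $Q_K$ gives running time $O(N\log N)$ from every start.

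Our constants, including $K$ and $\kappa_0$, are not explicit. We make no claim for fibers whose estimate approaches a phase transition or otherwise leaves the strong mixing region.

\appendix
\section{Proofs for lattice exponential families}\label{a:gen}

\subsection{Proof of Lemma~\ref{l:inf}}
(a) Write $T=\sum_e\tau_e$, where $e$ runs over sites and edges. Altering $x$ inside $\Lambda$ has no effect, so alter it at $z\notin\Lambda$. By~\eqref{e:SM}, the mean of $\tau_e$ changes by at most $Ce^{-a_0\dist(z,e)}$, which is summable. Likewise, $\Cov(\tau_e,\tau_{e'})$ changes by at most $Ce^{-a_0\dist(z,e\cup e')}$.

This covariance is also at most $Ce^{-a_0\dist(e,e')}$ in norm. To see this, condition on the cells that meet $e$, alter their sites one at a time, and apply~\eqref{e:SM} in the rest of $\Lambda$. The geometric mean of the two bounds is summable over $(e,e')$.

(b) Theorem~\ref{t:CP} with single sites, and Hoeffding's lemma at each site, give $\Ent_\mu(e^{\lambda h})\le C\lambda^2\sum_vc_v^2\,\mu(e^{\lambda h})$. Herbst's argument~\cite[Section 5.4]{BGL} yields $\log\mu(e^{\lambda(h-\mu(h))})\le C\lambda^2\sum_vc_v^2$ for all real $\lambda$, which implies the claim. \qed

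\subsection{Proof of Lemma~\ref{l:llt}}
We prove (a) and (b) for all parameters within distance one of $\Theta$. Condition on the values outside the cubes of side $3$. Then $T$ is a constant plus a sum of independent terms, one for each cube. Every configuration of a cube has probability at least $c$, and altering its center realizes every increment. As the increments generate $\Z^k$, each term has covariance at least $cI$, and its characteristic function has modulus at most $1-c|\xi|^2$ on $[-\pi,\pi]^k$. Hence
\begin{equation}\label{e:char}
\Sigma\succeq c|\Lambda|I,\qquad|\mu^x_\Lambda(e^{i\xi\cdot T})|\le e^{-c|\Lambda||\xi|^2}\quad\text{for }\xi\in[-\pi,\pi]^k .
\end{equation}
Fourier inversion gives (a).

In the setting of (b), $T$ is a constant plus a sum of independent terms, one for each component $B$, of oscillation at most $C|B|$. So $\Sigma\preceq Cq|\Lambda|I$, and for $|\xi|\le c/q$ the centered characteristic function equals $\exp(-\xi\cdot\Sigma\xi/2+O(q^2|\Lambda||\xi|^3))$. Substitute $\xi=\zeta/\sqrt{|\Lambda|}$ in the inversion formula. Dominated convergence, justified by~\eqref{e:char}, gives (b).

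For (c), let $\Psi(\lambda)=\log\mu^x_\Lambda(e^{\lambda\cdot(T-t)})$. Then $\Psi(0)=0$, $\nabla\Psi(0)=u$, and $\nabla^2\Psi\succeq c|\Lambda|I$ on the unit ball. If $|u|/|\Lambda|$ is small, $\Psi$ therefore has a minimum at an interior point $\lambda$ of the ball, and $\Psi(\lambda)\ge-C|u|^2/|\Lambda|$. At the parameter $\theta+\lambda$ the conditional mean of $T$ is $t$. By (b) and the upper bound on the covariance,
\[
\mu^x_{\theta,\Lambda}(T=t)=e^{\Psi(\lambda)}\mu^x_{\theta+\lambda,\Lambda}(T=t)\ge c\,e^{-C|u|^2/|\Lambda|}(q|\Lambda|)^{-k/2}.
\]
\qed

\subsection{Proof of Proposition~\ref{p:count}}
Fix $s$. The \emph{class} of a block of $\Lambda_s$ consists of its shape and the values at the sites adjacent to it. Its \emph{species} consists of its class and the values inside it. Both are taken up to translation. Let $\mathcal S$ be the set of all possible species whose shape occurs in $\Lambda_s$. There are boundedly many possibilities for the finite set $\mathcal S$. Let $m_\sigma(x)$ be the number of blocks of species $\sigma$. By (W3) and Lemma~\ref{l:pat}, there are $\eps,c_1>0$ such that
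\[
G=\{x\in F:m_\sigma(x)\ge\eps N\text{ for all }\sigma\in\mathcal S\}
\]
satisfies $\nu(F\setminus G)\le e^{-2c_1N}$.

\smallskip\noindent\emph{Step 1: reduction to $G$.}
A \emph{slice} is the set $Y$ of all points of $F$ with given values on $W_s$. We have $\bar H_{\Lambda_s}(f^2\nu|\nu)=|F|^{-1}\sum_Y\Ent_Y(f^2)$. Call $Y$ \emph{bad} if $|Y\setminus G|>e^{-c_1N}|Y|$. Let $\B_s$ be the union of $F\setminus G$ and the bad slices. Then $\nu(\B_s)\le2e^{-c_1N}$.

On a bad slice use $\Ent_Y(f^2)\le\log|Y|\sum_Yf^2$. On any other slice put $Y'=Y\cap G$. The average of $f^2$ over $Y$ is at least $|Y'|/|Y|$ times its average over $Y'$, and at least $|Y|^{-1}$ times its maximum. Therefore
\[
\Ent_Y(f^2)\le\Ent_{Y'}(f^2)+\log\frac{|Y|}{|Y'|}\sum_{Y'}f^2+\log|Y|\sum_{Y\setminus Y'}f^2 .
\]
Since $\log|Y|\le CN$, it remains to prove that
\begin{equation}\label{e:goal}
\Ent_{Y'}(f^2)\le C\sum_{x,y\in Y}\omega_K(x,y)\bigl(f(x)-f(y)\bigr)^2 .
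\end{equation}

Within a slice the class of each block is fixed. Let $Y_m$ be the set of points of $Y$ with count vector $m=(m_\sigma)$, and let $h(m)^2$ be the average of $f^2$ over $Y_m$, with $h\ge0$. Let $\pi$ give mass $|Y_m|$ to each count vector with $\min_\sigma m_\sigma\ge\eps N$. Then
\begin{equation}\label{e:split}
\Ent_{Y'}(f^2)=\sum_{m:\,\pi(m)>0}\Ent_{Y_m}(f^2)+\Ent_\pi(h^2).
\end{equation}

\smallskip\noindent\emph{Step 2: fixed counts.}
The set $Y_m$ is a product, over the classes, of sets of rearrangements. If $\pi(m)>0$, then every class has at least $\eps N$ blocks and every species has frequency at least $\eps$ in its class. By Theorem~\ref{t:Sal} and the subadditivity of entropy on products, $\Ent_{Y_m}(f^2)$ is at most $C/N$ times the sum of $(f(x)-f(y))^2$ over the pairs in $Y_m$ that differ by an exchange of two blocks. For such pairs $\omega_K\ge1/N$ by~\eqref{e:omega}, if $K$ is large. This bounds the first term of~\eqref{e:split} as required.

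\smallskip\noindent\emph{Step 3: the distribution of the counts.}
Let $\tau_\sigma$ be the sum of the terms of $T$ that involve a site of a block of species $\sigma$. Distinct blocks are nonadjacent, so on configurations with the given walls, $T$ equals a constant plus $\sum_\sigma m_\sigma\tau_\sigma$. The count vectors of $Y$ are thus exactly the nonnegative points of a coset $m^0+\mathcal L$, where
\[
\mathcal L=\Bigl\{z\in\Z^{\mathcal S}:\sum_\sigma z_\sigma\tau_\sigma=0\text{ and $z$ sums to zero on each class}\Bigr\}.
\]
Fix a basis $z^1,\dots,z^r$ of $\mathcal L$, depending only on $\mathcal S$, and put $m(\xi)=m^0+\sum_i\xi_iz^i$ for $\xi\in\R^r$. At integer points $|Y_{m(\xi)}|=e^{-U(\xi)}$, where
\[
U(\xi)=\sum_\sigma\log\Gamma\bigl(m_\sigma(\xi)+1\bigr)+\text{const}.
\]
Consider the region where all $m_\sigma(\xi)\ge\eps N/4$. There $m_\sigma\le N$, so $(\log\Gamma)''(m_\sigma+1)\ge1/(N+1)$ and $\nabla^2U\succeq(c/N)I$. Also $(\log\Gamma)'(m_\sigma+1)=\log N+O(1)$, and the coordinates of each $z^i$ sum to zero, so $|\nabla U|\le C$.

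Let $\mathcal P$ be the bounded open convex set where all $m_\sigma(\xi)>\eps N/2$. For large $N$, every unit lattice cube that meets $\mathcal P$ lies in the region just considered. Let $\chi:\R\to\R$ be the continuous function that equals $j$ on $[j-\frac14,j+\frac14]$ for each $j\in\Z$ and is linear in between. On $\mathcal P$, let $\tilde h(\xi)$ be the multilinear interpolation of $h\circ m$, evaluated at $(\chi(\xi_1),\dots,\chi(\xi_r))$. Around each point of the support of $\pi$ there is a cube of side $1/2$ inside $\mathcal P$ on which $\tilde h$ is constant. Using~\eqref{e:inf}, then Theorem~\ref{t:BE}, and $|\nabla U|\le C$ in the first and last steps, we get
\begin{align}
\Ent_\pi(h^2)&\le C\Ent_{e^{-U}\one_{\mathcal P}\,d\xi}(\tilde h^2)\le CN\int_{\mathcal P}|\nabla\tilde h|^2e^{-U}d\xi\notag\\
&\le CN\sum_{i}\sum_m|Y_m|\bigl(h(m)-h(m+z^i)\bigr)^2.\label{e:disc}
\end{align}
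The last sum is over the $m$ for which $m$ and $m+z^i$ have all coordinates at least $\eps N/4$.

\smallskip\noindent\emph{Step 4: changing the counts.}
Fix such an $m$ and $z=z^i$, and let $j=\frac12\sum_\sigma|z_\sigma|$. Join $x\in Y_m$ to $y\in Y_{m+z}$, written $x\sim y$, if they differ on exactly $j$ blocks. Since $z$ sums to zero on each class, $x$ has at least $\prod_{z_\sigma<0}\binom{m_\sigma}{|z_\sigma|}\ge cN^j$ neighbors. Permutations of the blocks within classes preserve this bipartite graph and act transitively on both sides. A uniform edge therefore couples the uniform distributions on $Y_m$ and $Y_{m+z}$. The triangle inequality in $L^2$ gives
\[
N|Y_m|\bigl(h(m)-h(m+z)\bigr)^2\le CN^{1-j}\sum_{x\sim y}\bigl(f(x)-f(y)\bigr)^2 .
\]
For large $K$ we have $N^{1-j}\le\omega_K(x,y)$ by~\eqref{e:omega}. A pair $(x,y)$ determines $m$ and $i$. So~\eqref{e:disc} is bounded by the right side of~\eqref{e:goal}. \qed

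\subsection{Proof of Proposition~\ref{p:rare}}
We first show that for every $\delta>0$ there are $K,C$ such that, for large $V$,
\begin{equation}\label{e:coarse}
\Ent_\nu(f^2)\le C\D_K(f)+\delta N\nu(f^2)\qquad\text{for all }f .
\end{equation}
Let $\ell\ge10$ be a multiple of $w$. Cut $V$ by a grid into $R$ \emph{tiles}, which are boxes made of cells with sides between $\ell$ and $2\ell$. Let $\Lambda$ be the union of $J$ independent uniform tiles $B_1,\dots,B_J$, and let $\mathbb E$ denote expectation over this choice. Until~\eqref{e:coarse} is proved, constants without subscripts do not depend on $\ell$ or $J$.

Let $\rho=f^2\nu$ be a probability. For large $V$, each site lies in $\Lambda$ with probability at least $J/(2R)$. By Theorem~\ref{t:CP},
\begin{equation}\label{e:tile}
H(\rho|\nu)\le H(\rho|\mu)\le\frac{2C_0R}J\,\mathbb E\Bigl[\bar H_\Lambda(\rho|\nu)-\sum_x\rho(x)\log\mu^x_\Lambda(T=t)\Bigr].
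\end{equation}
The measures $\nu^x_\Lambda$ are uniform on sets $Y$ of bounded size. By~\eqref{e:roth}, $\Ent_Y(f^2)\le C_{\ell,J}\sum_{x,y\in Y}(f(x)-f(y))^2$. Take $K=\max(J,2\ell)$. The probability that two given configurations $x,y$ agree outside $\Lambda$ is at most $R^{-J}N^{J-1}\omega_K(x,y)$. So the first term on the right of~\eqref{e:tile} contributes at most $C_{\ell,J}\D_K(f)$.

For the second term, fix $x\in F$. For a tile $B$, let $T_B$ be the sum of the terms of $T$ that involve a site of $B$. Then $u_B(x)=\mu^x_B(T_B)-T_B(x)$, and $|u_B|\le C\ell^d$. The function $\mu^x_B(T_B)$ depends only on the $O(\ell^{d-1})$ sites adjacent to $B$, and by Lemma~\ref{l:inf}(a) each has bounded influence. Hence it is within $C\ell^{d-1}$ of its mean $\mu(T_B)$. Also $|\sum_BT_B-T|\le CR\ell^{d-1}$. Because $T(x)=t=\mu(T)$, we conclude that $|\sum_Bu_B(x)|\le CR\ell^{d-1}$. By independence,
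\[
\mathbb E\Bigl|\sum_{i=1}^Ju_{B_i}(x)\Bigr|\le CJ\ell^{d-1}+C\sqrt J\,\ell^d .
\]

We always have $-\log\mu^x_\Lambda(T=t)\le-\log\mu^x_\Lambda(x)\le C|\Lambda|$. Except with probability $CJ^2/R$, the chosen tiles are distinct and nonadjacent. In that case $\Lambda$ is fat and $u_\Lambda(x)=\sum_iu_{B_i}(x)$. If $J$ is large in terms of $\ell$, then
\[
-\log\mu^x_\Lambda(T=t)\le C|u_\Lambda(x)|+C\log(J\ell).
\]
This follows from Lemma~\ref{l:llt}(c) when $|u_\Lambda|\le c|\Lambda|$, and from the trivial bound otherwise. Since $R\le N/\ell^d$, the second term in~\eqref{e:tile} contributes at most
\[
CN\bigl(\ell^{-1}+J^{-1/2}+J^2/R\bigr).
\]
Choosing first $\ell$, then $J$, and then $V$ large proves~\eqref{e:coarse}.

Now let $\nu(\B)\le e^{-c_*N}$. Choose $\gamma>0$ so small that a Hamming ball of radius $\gamma N$ has at most $e^{c_*N/2}$ points. Put $\psi(x)=(1-\dist(x,\B)/(\gamma N))_+$, where $\dist$ is Hamming distance. As $\nu$ is uniform, $\nu(\psi\ne0)\le e^{-c_*N/2}$. Apply~\eqref{e:supp} and~\eqref{e:coarse} to $f\psi$, with $\delta=c_*/4$, to get
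\[
\tfrac14c_*N\nu(f^2\psi^2)\le C\D_K(f\psi).
\]
If $\omega_K(x,y)>0$, then $|\psi(x)-\psi(y)|\le C/N$. Since $\sum_y\omega_K(x,y)\le CN$, it follows that $\D_K(f\psi)\le2\D_K(f)+CN^{-1}\nu(f^2)$. Finally, $\psi=1$ on $\B$. \qed

\section{Proof of the lower bound for the Ising model}\label{a:low}

We prove Theorem~\ref{t:ising}(c) by showing that the chain remembers its starting point; compare~\cite{HS}. Let $n\le c_2N\log N$, with $c_2$ small, and let $(X_i)$ be the chain. Put $\bar x_v=x_v-\nu(x_v)$, and define
\[
O(x,y)=\sum_v\bar x_v\bar y_v,\qquad h(x)=\mathbb E_x\,O(x,X_n).
\]

By~\eqref{e:muF}, $\nu(x)\le CN\mu(x)\le e^{-cN}$. So two independent samples from $\nu$ differ at order $N$ sites with high probability, and $\sigma^2:=\sum_v\Var_\nu(x_v)\ge cN$. A step alters at most two sites, so $\sum_v\E_{P_0}(x_v)\le1$. The spectrum of $P_0$ is nonnegative, because $P_0(x,x)\ge1/2$. Jensen's inequality for the spectral measure gives
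\[
\nu(h)=\sum_v\langle\bar x_v,P_0^n\bar x_v\rangle_\nu\ge\sigma^2(1-\sigma^{-2})^n\ge N^{0.9}.
\]

The rule of swapping whenever $T_2$ is unchanged defines the chain, and hence $h$, on all of $\{0,1\}^V$. Run two copies with the same proposals. Their Hamming distance can grow only if a proposed site is at or next to a disagreement, and then by at most two. Its expectation therefore grows by a factor of at most $(1+C/N)^n\le N^{0.1}$ in $n$ steps. This has two consequences.

First, altering one site changes $h$ by at most $2N^{0.1}$. By Lemma~\ref{l:inf}(b) and~\eqref{e:muF}, $|h-\mu(h)|\le N^{0.7}$ except on a set of superpolynomially small $\nu$-measure. As $|h|\le N$, it follows that $h(x)\ge N^{0.9}/2$ for all but a fraction $o(1)$ of $F$.

Second, the martingale $\mathbb E_x[O(x,X_n)\mid X_i]$, $0\le i\le n$, has increments at most $CN^{0.1}$. So $O(x,X_n)$ has variance at most $N^{1.3}$. For the points $x$ just described, it exceeds $N^{0.8}$ with probability $1-o(1)$.

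On the other hand, $O(x,\cdot)$ has mean zero under $\nu$, and altering one site changes it by at most one. By Lemma~\ref{l:inf}(b) and~\eqref{e:muF} again, it exceeds $N^{0.8}$ with $\nu$-probability $o(1)$. \qed

\end{document}
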